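\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bare}{\mathrm{bare}}
\newcommand{\disk}{\mathrm{disk}}

\begin{document}

\title{Ghost bubble censorship by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekholm and Shende showed that a ghost bubble in a limit of approximately $J$-holomorphic curves is attached at a zero of the complex linear derivative, at a tangency, or at three or more points. We give a short proof. One elementary estimate on cylinders shows that the rescaled maps converge to a meromorphic function on the ghost, and a curve carrying a function with a single simple pole is a sphere.
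\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A Gromov limit of smooth holomorphic curves may be constant on some components of its domain. These components are known as \emph{ghost bubbles}, and maps without them as \emph{bare}. A ghost can form only where the rest of the limit is degenerate. Results of this kind were obtained in genus one and two in \cite{Ionel,Zinger,Niu}, and in any genus in \cite{SOB,DW}. Ekholm and Shende \cite{ghost} extended them to solutions of perturbed Cauchy-Riemann equations, as required for counting bare curves \cite{bare}. The aim of this article is to give a simpler proof of their theorem.

We work in the setting of \cite{ghost}. Thus $(X,\omega)$ is symplectic, $J$ is a smooth almost complex structure, and $L\subset X$ is a possibly empty Lagrangian which is locally the fixed set of an anti-holomorphic involution. Bare $C^1$ maps $u_\alpha\colon (S_\alpha,\partial S_\alpha)\to (X,L)$ Gromov converge to a stable map $u\colon (S,\partial S)\to(X,L)$. We write $u_\bare\colon S_\bare\to X$ for the part of $u$ of positive symplectic area, and fix a connected component $S^-$ of the ghost locus $\overline{S\setminus S_\bare}$.

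Choose coordinates in $\C^n$ centered at the point $u(S^-)$, with $J(0)=i$. As in \cite{ghost}, the part of $S_\alpha$ near $S^-$, necks included, maps to a small ball $B$ around $0$. The only smallness we use is
\[
|J(x)-i|\le \tfrac1{16}\qquad (x\in B).
\]
Let $I=\R/\Z$. Each attaching node $p\in S_\bare\cap S^-$ has a neck $[-\rho_\alpha,\rho_\alpha]\times I\subset S_\alpha$, where $\rho_\alpha\to\infty$ at a rate which may depend on $p$. The translates $u_\alpha(s\pm\rho_\alpha,t)$ converge in $C^1$ on compact sets to maps $u_\pm$. Here $u_-\equiv0$, and $u_+(s,t)=u_+^\disk(e^{2\pi(s+it)})$, where the $C^1$ map $u_+^\disk$ is $u_\bare$ in a coordinate $z$ at $p$. Put
\[
v_p=\partial_z u_+^\disk(0),\qquad\text{so that}\qquad \partial_Ju_\bare(T_pS_\bare)=\C v_p .
\]
Let $S_\alpha^-\subset S_\alpha$ be the region converging to $S^-$ which is cut out by the middle circles $\{0\}\times I$ of these necks. The sequence is \emph{$J$-holomorphic near $S^-$} if $\bar\partial_Ju_\alpha$ vanishes on $S_\alpha^-$ for large $\alpha$. On a neck we expand $u_\alpha=\sum_m c_{\alpha,m}(s)e^{2\pi imt}$.

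\begin{definition}[{\cite[Definition 1.3]{ghost}}]
The necks at $p$ are \emph{plus-reasonable} if
\begin{gather}
e^{2\pi(\rho_\alpha-1)}c_{\alpha,1}(1)\to v_p,\qquad
c_{\alpha,1}(0)=e^{-2\pi}c_{\alpha,1}(1)+o(e^{-2\pi\rho_\alpha}),\label{reas1}\\
\begin{split}
\|u_\alpha-c_{\alpha,0}(0)&-c_{\alpha,1}(0)e^{2\pi(s+it)}\|_{C^1([-1,0]\times I)}
=\cO\bigl(\|\bar\partial_Ju_\alpha\|_{H^2([-\rho_\alpha,0]\times I)}\bigr)\\
&+e^{-2\pi\rho_\alpha}\Bigl(\cO\bigl(\|u_\alpha-c_{\alpha,0}(0)\|_{H^1([-\rho_\alpha,-\rho_\alpha+1]\times I)}\bigr)+o(1)\Bigr).
\end{split}\label{reas2}
\end{gather}
\end{definition}

The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.5]{ghost}}]\label{main}
Suppose that $u_\alpha$ is $J$-holomorphic near $S^-$, with plus-reasonable necks at all points of $S_\bare\cap S^-$. Then at least one of the following is true:
\begin{enumerate}
\item $\partial_Ju_\bare(T_pS_\bare)=0$ for some $p\in S_\bare\cap S^-$.
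\item $\partial_Ju_\bare(T_pS_\bare)=\partial_Ju_\bare(T_qS_\bare)$ for some $p\ne q$ in $S_\bare\cap S^-$.
\item $S_\bare\cap S^-$ has three or more points.
\end{enumerate}
\end{theorem}

Here is the argument in outline. On a long $J$-holomorphic cylinder, the zeroth and first Fourier coefficients propagate as they do for holomorphic functions, up to a quadratic error (Proposition \ref{neck}). It follows that a rescaling of $u_\alpha$ converges to a meromorphic map $S^-\to\C^n$ with at most simple poles at the attaching points $p$, and with residues proportional to the $v_p$. If the $v_p$ are linearly independent, some coordinate of this map has exactly one pole. The component containing that pole is then a sphere; we remove it and repeat. So $S^-$ is a tree of spheres, whatever the number of attaching points, and stability gives (3).

In applications the hypotheses are bounds on $\bar\partial_Ju_\alpha$. The same cylinder estimates treat this case as well.

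\begin{theorem}\label{perturbed}
Theorem \ref{main} remains true if, instead of being plus-reasonable, each attaching neck satisfies
\begin{gather}
\int_{[1,\rho_\alpha]\times I}|\bar\partial_Ju_\alpha-\xi_\alpha\otimes d\bar z|^2\,e^{2(2\pi+\delta)(\rho_\alpha-s)}\,ds\,dt=\cO(1),\label{compatible}\\
\|\bar\partial_Ju_\alpha\|_{L^2([0,1]\times I)}=o(e^{-2\pi\rho_\alpha}),\label{cutoff}
\end{gather}
for some $\delta>0$ and $\xi_\alpha\in\C^n$, where $z=e^{2\pi(s-\rho_\alpha+it)}$.
\end{theorem}

Conditions \eqref{compatible} and \eqref{cutoff} are part of $\bar\partial_J$-compatibility and cut-off decay in \cite[Definition 1.6]{ghost}. The third condition there, exponential neck decay, is not needed. Thus Theorem \ref{perturbed} contains the censorship statement obtained by combining \cite[Theorems 1.5, 1.8, 1.10]{ghost}, which is the form used in \cite[Section 7]{bare}. It also contains the $J$-holomorphic case \cite[Theorem 1.1]{ghost}.

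Let us compare with earlier proofs. Those of \cite{Ionel,Zinger,Niu,DW}, and the recent orbifold version \cite{HKTY}, use gluing theory to compute the leading term of an obstruction map. The proof of Theorem \ref{main} in \cite{ghost} uses area estimates and monotonicity, and then applies the Riemann-Hurwitz formula to a linear projection of $u_\alpha(S^-_\alpha)$. The last step is delicate, since such a projection need not be a branched cover when $J$ is not integrable. The passage from bounds on $\bar\partial_Ju_\alpha$ to reasonable necks occupies \cite[Sections 4--9]{ghost}, and rests on weighted Fredholm theory and a Carleman similarity principle. We use none of these tools. Apart from Fourier series and elementary function theory, we need only the interior estimate for linear elliptic systems.

Several ideas below have appeared before. The closest precedent is the work of Rezaee and Swaminathan \cite{RS} on projective targets. They expand an algebraic smoothing in powers of its parameter and find a rational function on the ghost with simple poles and residues proportional to the $v_p$. Our rescaled limit is the analytic counterpart of that function. Following the first Fourier coefficient along the neck, and discarding quadratic errors, are ideas from \cite{ghost}; see \cite[Section 5]{IP} and \cite{Yin} for other expansions on necks. Lemma \ref{energy} is a weighted form of the usual proof of exponential decay \cite[Section 4.7]{MS}, and the pointwise conjugation of $J$ to $i$ in Lemma \ref{linear} is also standard, compare \cite[Section 7]{ghost}.

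\begin{remark}\label{doubling}
We adopt the convention of \cite{ghost} for boundaries. If $S^-_\alpha$ meets $\partial S_\alpha$, then $u(S^-)\in L$, and the maps near $S^-$ are doubled by means of the involution. Hypotheses and conclusions then refer to the double, on which a boundary node gives one attaching point and an interior node gives two. This way of counting is necessary. Indeed, $\C P^1$ slit along $[-2\epsilon,-\epsilon]\cup[\epsilon,2\epsilon]$ is a bare annulus in $(\C P^1,\R P^1)$, and as $\epsilon\to0$ it converges to the identity map with a ghost annulus attached at a single interior point. From now on $S^-$ is closed.
\end{remark}

\section{Fourier coefficients on long cylinders}\label{sec:cylinders}

In this section $u\colon[a,b]\times I\to B$ is a $C^1$ map, and $C$ denotes constants depending only on $J|_B$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and real inner product of $L^2(I,\C^n)$, and set
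\[
u=\sum_mc_m(s)e^{2\pi imt},\qquad \nu(s)=\|u_t(s,\cdot)\|,\qquad f=u_s+J(u)u_t .
\]
The operator $D=-i\partial_t$ multiplies the $m$th mode by $2\pi m$. Let $\Pi_+$ and $\Pi_-$ be the projections to the modes with $m>0$ and $m<0$. For Theorem \ref{main} only the case $f=0$ is needed.

\begin{lemma}\label{energy}
If $W\colon[a,b]\to(0,\infty)$ is Lipschitz and $|W'|\le3\pi W$, then
\[
\int_a^bW\nu^2\,ds\le W(a)\nu(a)^2+W(b)\nu(b)^2+32\int_a^bW\|f\|^2\,ds .
\]
\end{lemma}

\begin{proof}
The action $A(s)=\langle Du,u\rangle=\sum 2\pi m|c_m|^2$ satisfies $2\pi|A|\le\nu^2$. We have $A'=2\langle Du,u_s\rangle$, for smooth $u$ by symmetry of $D$ and in general by approximation. Since $u_s=Du+(i-J(u))u_t+f$,
\begin{equation}\label{action}
A'\ge 2\nu^2-\tfrac18\nu^2-2\nu\|f\|\ge\tfrac74\nu^2-8\|f\|^2 .
\end{equation}
As $|W'A|\le\frac32W\nu^2$, we get $(WA)'\ge\frac14W\nu^2-8W\|f\|^2$. Now integrate.
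\end{proof}

The real linear map $\Phi(x)=\frac12(1-iJ(x))$ satisfies $\Phi(x)J(x)=i\Phi(x)$, $\Phi(0)=1$, and $|\Phi(x)-1|\le\frac1{32}$ on $B$. We use it to make $J$ standard at the center of mass of each circle:
\[
U(s,t)=\Phi(c_0(s))\bigl(u(s,t)-c_0(s)\bigr).
\]
Then $U$ has mean zero in $t$. Writing $h(s)$ for its first Fourier coefficient, and using $\sup_t|u-c_0|\le\nu$, we have
\begin{equation}\label{compare}
\tfrac12\|u-c_0\|\le\|U\|\le2\nu,\qquad |h-c_1|\le C|c_0|\,\nu .
\end{equation}

\begin{lemma}\label{linear}
We have $|c_0'|\le\|f\|+C\nu^2$. With $E_\pm=\|\Pi_\pm(\Phi(u)f)\|+C(\nu^2+\|f\|^2)$, we also have
\begin{align}
\|\Pi_+U(s)-e^{(s-b)D}\Pi_+U(b)\|&\le\int_s^be^{-2\pi|s-\sigma|}E_+(\sigma)\,d\sigma,\label{plus}\\
\|\Pi_-U(s)-e^{(s-a)D}\Pi_-U(a)\|&\le\int_a^se^{-2\pi|s-\sigma|}E_-(\sigma)\,d\sigma.\label{minus}
\end{align}
\end{lemma}

\begin{proof}
Let $Q=(J(c_0)-J(u))u_t$. Then $\|Q\|\le C\min(\nu,\nu^2)$ and $u_s+J(c_0)u_t=f+Q$. Averaging over $I$ gives $c_0'=\int_I(f+Q)\,dt$, which proves the first claim. Next,
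\[
U_s-DU=\Phi(c_0)(f+Q-c_0')+(\Phi\circ c_0)'(u-c_0).
\]
The last term has norm at most $C(\|f\|+\nu)\nu$. The first is the mean zero part of $\Phi(c_0)(f+Q)$, and this function differs from $\Phi(u)f$ by at most $C(\nu\|f\|+\nu^2)$ in norm. Hence $\|\Pi_\pm(U_s-DU)\|\le E_\pm$. Apply variation of constants to each mode, starting at $b$ for $m>0$ and at $a$ for $m<0$. The operators $e^{(s-\sigma)D}\Pi_\pm$ which occur have norm $e^{-2\pi|s-\sigma|}$.
\end{proof}

\begin{proposition}\label{neck}
Let $u\colon[0,T]\times I\to B$ be $J$-holomorphic, and assume that $\eta:=|c_0(0)|+\nu(0)+\nu(T)\le1$. Then
\begin{align}
\|u(s,\cdot)-c_0(0)\|&\le C\bigl(\nu(0)+e^{2\pi(s-T)}\nu(T)\bigr)&&(0\le s\le T),\label{growth}\\
|c_m(0)-e^{-2\pi mT}c_m(T)|&\le C\eta\bigl(\nu(0)+e^{-2\pi mT}\nu(T)\bigr)&&(m=0,1).\label{transport}
\end{align}
\end{proposition}

\begin{proof}
Fix $s$ and take $W(\sigma)=\min(1,e^{2\pi(s-\sigma)})$ in Lemma \ref{energy}:
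\[
\int_0^TW\nu^2\,d\sigma\le\eta\bigl(\nu(0)+e^{2\pi(s-T)}\nu(T)\bigr).
\]
We have $W=1$ on $[0,s]$ and $W\ge e^{-2\pi|s-\sigma|}$ everywhere. So by Lemma \ref{linear}, a constant multiple of this quantity bounds $|c_0(s)-c_0(0)|$ and the right hand sides of \eqref{plus} and \eqref{minus}. Together with \eqref{compare} this gives \eqref{growth}. Taking $s=T$ gives \eqref{transport} for $m=0$. It also shows that $|c_0|\le C\eta$, so that $|h-c_1|\le C\eta\nu$, at both ends. The case $m=1$ is now the first mode of \eqref{plus} at $s=0$.
\end{proof}

\section{Censorship for reasonable necks}\label{sec:ghost}

In this section we rescale the forming ghost and prove Theorem \ref{main}. The rescaling statement is formulated so that its hypotheses pass to subcurves.

\subsection{Notation for degenerating domains}
Let $G$ be a closed connected nodal curve with distinct smooth points $p_1,\dots,p_k$, and let $G^\circ$ be the complement of these points and of the nodes. Fix disjoint coordinate disks $\{|y|\le 1\}$ at the $p_j$ and at both branches of every node, with polar coordinates $y=e^{-2\pi(s+it)}$. Let $K\subset G^\circ$ be the compact surface left after removing the open disks.

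A sequence of \emph{truncated smoothings} $\Sigma_\alpha$ of $(G,p_1,\dots,p_k)$ is obtained as follows. The disk at $p_j$ is replaced by the cylinder $[0,T_{\alpha,j}]\times I$. Each node is either kept, or is opened by replacing its two disks with a neck, glued in with any twist. The lengths of all cylinders and necks tend to infinity, so each compact subset of $G^\circ$ lies in $\Sigma_\alpha$ for large $\alpha$. The complex structures $j_\alpha$ are standard outside $K$ and converge to that of $G$ in $C^\infty_{\rm loc}(G^\circ)$.

\begin{definition}\label{shrink}
Loops $\gamma_\alpha\colon I\to B$ \emph{shrink along} $v\in\C^n$ if there are positive numbers $r_\alpha\to0$ such that
\[
\|\gamma_\alpha'\|=\cO(r_\alpha),\qquad r_\alpha^{-1}\int_Ie^{-2\pi it}\gamma_\alpha(t)\,dt\to v .
\]
\end{definition}

\subsection{Rescaling the ghost}
We use the following standard interior estimate, see e.g.\ \cite[Appendix B]{MS}. Let $\Omega'\Subset\Omega$ be plane domains, and let $w$ solve a homogeneous linear first order system on $\Omega$ whose coefficients are sufficiently $C^1$-close to those of $\bar\partial$. Then $\|w\|_{C^{1,1/2}(\Omega')}$ is at most a uniform constant times $\|w\|_{L^2(\Omega)}$.

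\begin{proposition}\label{tree}
Let $\Sigma_\alpha$ be truncated smoothings of $(G,p_1,\dots,p_k)$ with no closed irreducible component. Let $u_\alpha\colon\Sigma_\alpha\to B$ be $J$-holomorphic maps converging to $0$ in $C^1_{\rm loc}(G^\circ)$. If the boundary loops $u_\alpha(T_{\alpha,j},\cdot)$ shrink along complex linearly independent vectors $v_1,\dots,v_k$, then $G$ is a tree of spheres.
\end{proposition}

\begin{proof}
We argue by induction on the number of irreducible components of $G$. Let $r_{\alpha,j}$ be as in Definition \ref{shrink}. Fix a point $x_0\in K$ and a metric on $K$, and put
\[
\tau_{\alpha,j}=e^{-2\pi T_{\alpha,j}}r_{\alpha,j},\qquad
\mu_\alpha=\sum_j\tau_{\alpha,j}+\max_K|du_\alpha|,\qquad
w_\alpha=\frac{u_\alpha-u_\alpha(x_0)}{\mu_\alpha}.
\]
Here $\mu_\alpha\to0$, and $\mu_\alpha>0$ because $\Sigma_\alpha$ has boundary. Passing to a subsequence, we may assume that the same nodes are opened for all $\alpha$, that the twists converge, and that $\tau_{\alpha,j}/\mu_\alpha\to\kappa_j$.

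On the circles of $\partial K$ we have $\nu=\cO(\mu_\alpha)$. So Proposition \ref{neck} applies to every cylinder and neck, with $\eta\to0$. It also applies to each disk at a node which is kept: let $T\to\infty$, so that $\nu(T)\to0$ and $c_0(T)$ tends to the value at the node. Dividing by $\mu_\alpha$, we find:
\begin{enumerate}
\item[(a)] The means of $w_\alpha$ over the two circles of $\partial K$ at a node differ by $o(1)$, by \eqref{transport} with $m=0$. Since $G$ is connected and $|dw_\alpha|\le1$ on $K$, the $w_\alpha$ are uniformly bounded on $K$.
\item[(b)] By \eqref{growth}, $\|w_\alpha(s,\cdot)\|$ is $\cO(1)$ near the nodes and $\cO(e^{2\pi s})$ near the $p_j$.
\item[(c)] The first Fourier coefficient of $w_\alpha$ on the circle of $\partial K$ at $p_j$ tends to $\kappa_jv_j$, by \eqref{transport} with $m=1$.
\end{enumerate}

The map $w_\alpha$ solves the linear system $dw_\alpha+J(u_\alpha)\circ dw_\alpha\circ j_\alpha=0$, whose coefficients converge in $C^1_{\rm loc}$ to those of the Cauchy-Riemann equation. By (a), (b), and the interior estimate, a subsequence converges in $C^1_{\rm loc}$ to a holomorphic map $w\colon G^\circ\to\C^n$. Consider its Laurent series in the disks. By (b), $w$ is regular at both branches of each node, and by (a) the two values agree. By (b) and (c), its polar part at $p_j$ is $\kappa_jv_j/y$.

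If all $\kappa_j$ were zero, $w$ would be constant, although $\max_K|dw|=1-\sum\kappa_j=1$. So we may assume $\kappa_1>0$. Choose a complex linear form $\ell$ with $\ell(v_1)=1$ and $\ell(v_j)=0$ for $j>1$. The function $\ell\circ w$ has a simple pole at $p_1$ and no other pole. Let $G_1$ be the irreducible component containing $p_1$. Then $\ell\circ w$ maps the normalization of $G_1$ isomorphically to $\C P^1$, and is constant on each connected component $G'$ of $\overline{G\setminus G_1}$. Its values agree across nodes, so $G_1$ is a smooth sphere and each $G'$ meets $G_1$ in exactly one node $q$.

It remains to see that each $G'$ is a tree of spheres. If $q$ is kept, separate $\Sigma_\alpha$ at $q$ and apply the inductive hypothesis to $G'$ with the points $p_j\in G'$. If $q$ is opened, cut $\Sigma_\alpha$ along the circle of $\partial K$ around $q$ in $G_1$. This cuts off truncated smoothings of $G'$, marked by $q$ and the $p_j\in G'$. In the coordinate $y$ on $G_1$ at $q$, the new boundary circle is $y=e^{2\pi i(t+\vartheta_\alpha)}$, where $\vartheta_\alpha\to\vartheta$ is the twist. As $w_\alpha\to w$ in $C^1$ on this circle, the new boundary loops shrink along
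\[
v=e^{2\pi i\vartheta}\,\frac{dw}{dy}(q),
\]
with $r_\alpha=\mu_\alpha$. Now $\ell(v)\ne0$, since $\ell\circ w$ is an isomorphism on $G_1$, whereas $\ell(v_j)=0$ for all $p_j\in G'$. So $v$ and these $v_j$ are linearly independent, and the inductive hypothesis applies again.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
By Gromov convergence, the $S^-_\alpha$ are truncated smoothings of $S^-$, marked by its attaching points, and $u_\alpha\to0$ in $C^1_{\rm loc}$ away from the special points. (If an attaching node is already present in the $S_\alpha$, we separate there and leave it unmarked.) The standard symplectic form on $B$ is exact and tames $J$, so $u_\alpha$ would be constant on any closed irreducible component of $S^-_\alpha$. As $u_\alpha$ is bare, there is none.

At an attaching point $p$, condition \eqref{reas1} gives $e^{2\pi\rho_\alpha}c_{\alpha,1}(0)\to v_p$. On the right hand side of \eqref{reas2} the first term vanishes and the second is $\cO(e^{-2\pi\rho_\alpha})$. Hence the boundary loops $u_\alpha(0,\cdot)$ shrink along $v_p$, with $r_\alpha=e^{-2\pi\rho_\alpha}$.

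Suppose that (1), (2), and (3) all fail. Then there are $k\le2$ attaching points and the $v_p$ are linearly independent. By Proposition \ref{tree}, $S^-$ is a tree of $N\ge1$ spheres. Stability puts at least three nodes of $S$ on each sphere, so $3N\le2(N-1)+k$. Thus $k\ge3$, a contradiction.\qed

\section{Censorship from bounds on the perturbation}

In this section we prove Theorem \ref{perturbed}. It suffices to establish the following proposition, for we may then cut each neck at $s_\alpha$ instead of at $0$ and argue as in Section \ref{sec:proof}.

\begin{proposition}\label{loops}
Suppose that the neck at $p$ satisfies \eqref{compatible} and \eqref{cutoff}, and that $\bar\partial_Ju_\alpha=0$ for $s\le0$. Then there are $s_\alpha\in[-2,-1]$ such that the loops $u_\alpha(s_\alpha,\cdot)$ shrink along $v_p$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:cylinders} and mostly omit $\alpha$. Constants may now depend on the sequence, but not on $\alpha$ or on the number $N$ below.

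Let $\beta=\bar\partial_Ju$. Then $f=2\beta(\partial_s)$ and $\Phi(u)f=\beta(\partial_s)+i\beta(\partial_t)$. Replacing $\beta$ by $\xi\otimes d\bar z$ in the last expression gives $4\pi\bar z\xi$, which is killed by $\Pi_+$. The $\xi_\alpha$ are bounded, by \eqref{compatible} and $C^1$ convergence on $[\rho-1,\rho]\times I$. Put $g(s)=\|\beta-\xi\otimes d\bar z\|$ for $s\ge1$ and $g(s)=\|\beta\|$ for $s<1$. Then $f$ and $g$ vanish for $s\le0$, and
\[
\|f\|\le C\bigl(g+e^{2\pi(s-\rho)}\bigr),\qquad\|\Pi_+(\Phi(u)f)\|\le2g .
\]
For $W=e^{3\pi(\rho-|s|)}$, conditions \eqref{compatible} and \eqref{cutoff} therefore give $\int W\|f\|^2=\cO(1)$. As $\nu(\pm\rho)=\cO(1)$, Lemma \ref{energy} yields
\begin{equation}\label{decay}
\int_{-\rho}^\rho W\bigl(\nu^2+\|f\|^2\bigr)\,ds=\cO(1).
\end{equation}
Consequently, for each fixed $N\ge0$,
\begin{equation}\label{errors}
\int_{-\rho}^0e^{2\pi(\rho+\sigma)}E_-\,d\sigma=\cO(1),\qquad
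\int_{-3}^{\rho-N}e^{2\pi(\rho-\sigma)}E_+\,d\sigma\le C\bigl(e^{-\pi N}+e^{-\delta N}\bigr)+o(1).
\end{equation}
Indeed, the two weights here are at most $W$ and $Ce^{-\pi N}W$, respectively, so \eqref{decay} controls the quadratic terms in $E_\pm$. By Cauchy-Schwarz, $g$ contributes at most $Ce^{-\delta N}$ on $[1,\rho-N]$, by \eqref{compatible}, and $o(1)$ on $[0,1]$, by \eqref{cutoff}.

We first choose $s_\alpha$. Apply \eqref{plus} and \eqref{minus} on $[-\rho,\rho]$, and \eqref{errors} with $N=0$. This gives $\|U\|=\cO(e^{-2\pi\rho})$ on $[-3,0]$, so that $|A|\le\nu\|u-c_0\|\le Ce^{-2\pi\rho}\nu$ there. Let $\chi\geq 0$ be a fixed cut-off function supported in $(-3,0)$ and equal to $1$ on $[-2,-1]$. By \eqref{action},
\[
\int\chi^2\nu^2\le\int\chi^2A'=-2\int\chi\chi'A\le Ce^{-2\pi\rho}\Bigl(\int\chi^2\nu^2\Bigr)^{1/2}.
\]
Hence there is $s_\alpha\in[-2,-1]$ with $\nu(s_\alpha)=\cO(r_\alpha)$, where $r_\alpha=e^{2\pi(s_\alpha-\rho)}$.

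Next, take the first mode of \eqref{plus} with $s=s_\alpha$ and $b=\rho-N$. By \eqref{errors},
\[
\bigl|r_\alpha^{-1}h(s_\alpha)-e^{2\pi N}h(\rho-N)\bigr|\le C\bigl(e^{-\pi N}+e^{-\delta N}\bigr)+o(1).
\]
As $\alpha\to\infty$, $h(\rho-N)$ tends to the corresponding coefficient $h_+(-N)$ for $u_+$. Since $u_+^\disk(z)=v_pz+v'\bar z+o(|z|)$ for some $v'$, and $\Phi(0)=1$, we have $e^{2\pi N}h_+(-N)\to v_p$ as $N\to\infty$. Therefore $r_\alpha^{-1}h(s_\alpha)\to v_p$.

Finally, \eqref{transport} with $m=0$ on $[-\rho,s_\alpha]\times I$ shows that $c_0(s_\alpha)\to0$. So $c_1(s_\alpha)=h(s_\alpha)+o(r_\alpha)$ by \eqref{compare}, and $r_\alpha^{-1}c_1(s_\alpha)\to v_p$.
\end{proof}

\begin{remark}
We have bypassed the intermediate results \cite[Theorems 1.8, 1.10]{ghost} rather than reproved them. In particular we do not pass through \eqref{reas2}, which asks for $C^1$ control up to the circle $s=0$. This is more than the hypotheses provide. For example, let $n=1$, $J=i$, and $m=\lceil\rho_\alpha\rceil$, and let $\psi$ be smooth with $\psi=1$ on $(-\infty,0]$ and $\psi=0$ on $[1,\infty)$. The maps $m^{-1}e^{-2\pi\rho_\alpha}\psi(ms)e^{2\pi m(s+it)}$ satisfy all three conditions of \cite[Definition 1.6]{ghost}, but violate \eqref{reas2} along $s=0$.
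\end{remark}

\begin{thebibliography}{99}

\bibitem{DW}
A.~Doan and T.~Walpuski, \emph{Counting embedded curves in symplectic $6$-manifolds}, Comment. Math. Helv. \textbf{98} (2023), 693--769.

\bibitem{SOB}
T.~Ekholm and V.~Shende, \emph{Skeins on branes}, arXiv:1901.08027.

\bibitem{ghost}
T.~Ekholm and V.~Shende, \emph{Ghost bubble censorship}, arXiv:2212.05835.

\bibitem{bare}
T.~Ekholm and V.~Shende, \emph{Counting bare curves}, arXiv:2406.00890.

\bibitem{HKTY}
K.~Honda, R.~Krutowski, Y.~Tian, and T.~Yuan, \emph{Obstructions to smoothing orbicurves and orbifold Hecke algebras}, arXiv:2607.11572.

\bibitem{Ionel}
E.-N.~Ionel, \emph{Genus $1$ enumerative invariants in $\mathbb{P}^n$ with fixed $j$ invariant}, Duke Math. J. \textbf{94} (1998), 279--324.

\bibitem{IP}
E.-N.~Ionel and T.~H.~Parker, \emph{The symplectic sum formula for Gromov-Witten invariants}, Ann. of Math. (2) \textbf{159} (2004), 935--1025.

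\bibitem{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

\bibitem{Niu}
J.~Niu, \emph{Refined convergence for genus-two pseudo-holomorphic maps}, Ph.D. thesis, Stony Brook University, 2016.

\bibitem{RS}
F.~Rezaee and M.~Swaminathan, \emph{An obstruction to smoothing stable maps}, arXiv:2407.01845.

\bibitem{Yin}
H.~Yin, \emph{Higher order neck analysis of harmonic maps and its applications}, arXiv:1904.07354.

\bibitem{Zinger}
A.~Zinger, \emph{A sharp compactness theorem for genus-one pseudo-holomorphic maps}, Geom. Topol. \textbf{13} (2009), 2427--2522.

\end{thebibliography}

\end{document}
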